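\documentclass[a4paper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator\defect{def}
\DeclareMathOperator\PGL{PGL}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\avg{avg}
\DeclareMathOperator\cl{cl}
\DeclareMathOperator\Adm{Adm}
\DeclareMathOperator\Ad{Ad}
\DeclareMathOperator\rk{rk}
\DeclareMathOperator\depth{depth}
\DeclareMathOperator\Res{Res}
\def\dom{{\mathrm{dom}}}
\def\af{{\mathrm{af}}}
\def\ad{{\mathrm{ad}}}
\def\abs#1{{\left\lvert{#1}\right\rvert}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
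\newtheorem{definition}[equation]{Definition}
\newtheorem*{definition*}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title{Ekedahl-Oort strata of depth less than two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schremmer and Viehmann described the affine Deligne-Lusztig varieties attached to the Ekedahl-Oort strata of a pair $(G,\mu)$ of depth less than $2$. We give a shorter proof, which needs no computer and no induction over Levi subgroups. For Weil restrictions of $\PGL_n$, which account for almost all cases beyond the minute ones, it needs no classification either: one inequality allows us to sort the cycles of a permutation so that it becomes a partial Coxeter element. The other types are checked by hand. They include a case of type ${}^2D_4$ that the original proof omits.
\end{abstract}

Affine Deligne-Lusztig varieties (ADLVs) are group-theoretic models for the special fibers of Rapoport-Zink spaces and of moduli spaces of local shtukas. At hyperspecial level $K$, they decompose into Ekedahl-Oort strata indexed by a finite subset $\Adm(\mu)^K$ of the Iwahori-Weyl group. The stratum for $x$ is the image, under a map with finite fibers, of an ADLV $X_x(b)$ in the affine flag variety. For general $x$, no closed formula is known for the dimension of $X_x(b)$, or even for the set $B(G)_x$ of classes $[b]$ such that it is non-empty.

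G\"ortz and He \cite{GH15} and G\"ortz, He and Nie \cite{GHN19} determined when the basic ADLV is naturally a union of classical Deligne-Lusztig varieties. This happens precisely for the minute cocharacters. Shimada \cite{Shi24} found further cocharacters of $\GL_n$ for which the strata remain simple. Schremmer and Viehmann \cite{SV25} then placed most of these examples in a common framework by means of the following invariant.

\begin{definition*}
For a Frobenius orbit $\mathcal O$ of simple roots of $G$, let $\omega_{\mathcal O}$ be the sum of the corresponding fundamental weights. The \emph{depth} of a cocharacter $\mu$ with dominant conjugate $\mu_\dom$ is
\[
\depth(G,\mu)=\max_{\mathcal O}\,\langle\mu_\dom,\omega_{\mathcal O}\rangle .
\]
\end{definition*}

The minute cocharacters are those of depth at most $1$. The purpose of this paper is to give a simpler proof of the description in \cite{SV25} of the Ekedahl-Oort strata in depth less than $2$. The notation is recalled in Section~\ref{sec:notation}.

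\begin{alphatheorem}[{Cf.\ \cite[Theorems A and 3.4]{SV25}}]\label{thm:main}
Let $G$ be unramified, let $\mu$ be a dominant cocharacter with $\depth(G,\mu)<2$, and let $x\in\Adm(\mu)^K$.
\begin{enumerate}[(a)]
\item With $[b_{x,\min}]=[\dot x]$ and $[b_{x,\max}]=\max\{[\dot y]\mid y\leq x\}$, we have
\[
B(G)_x=\{[b]\in B(G)\mid [b_{x,\min}]\leq[b]\leq[b_{x,\max}]\}.
\]
\item For all $[b]\in B(G)_x$,
\[
\dim X_x(b)=\frac12\bigl(\ell(x)+\ell_{R,\sigma}(\cl x)-\langle\nu(b),2\rho\rangle-\defect(b)\bigr).
\]
\item For all $[b]\in B(G)_x$, the irreducible components of $X_x(b)$ form one $J_b(F)$-orbit, so $X_x(b)$ is equidimensional. Up to universal homeomorphism, and hence up to isomorphism after perfection, $X_x(b)$ is a disjoint union of products of a classical Deligne-Lusztig variety of Coxeter type with copies of $\mathbb A^1$ and $\mathbb G_m$.
\end{enumerate}
\end{alphatheorem}

In \cite{SV25}, the formula in (b) and the Coxeter property in (c) are stated for absolutely quasi-simple $G$ and $1<\depth(G,\mu)<2$. We do not need this restriction. For the other form of the dimension in the minute case, see Remark~\ref{rem:minute}.

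As in \cite{SV25}, the geometry comes from two general theorems in which the depth plays no role. One is due to Schremmer, Shimada and Yu \cite{SSY23}, extends work of He, Nie and Yu \cite{HNY22}, and concerns elements of positive Coxeter type. The other is due to Nie, Schremmer and Yu \cite{NSY25} and concerns elements of geometric Coxeter type. The problem is to deduce the hypotheses of these theorems from the bound on the depth, and this is the part of the proof that we replace. Its main case is the following.

\begin{alphatheorem}[{Cf.\ \cite[Theorem 3.11]{SV25}}]\label{thm:typeA}
Let $G$ be an unramified Weil restriction of $\PGL_n$ and let $\depth(G,\mu)<2$. Then all $x\in\Adm(\mu)^K$ are of positive Coxeter type.
\end{alphatheorem}

The proof in \cite{SV25} starts from a classification of the pairs $(G,\mu)$, obtained by computer up to rank $20$ and by a comparison of depths with Levi subgroups in higher rank. It continues with an induction over Levi subgroups and a reduction to minuscule cocharacters of larger Weil restrictions. This leaves one infinite family, treated by a case analysis for triples of permutations, and several sporadic cases, treated by computer. For split groups, the result is closely related to Shimada's classification \cite{Shi24}.

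We instead construct the required Weyl chamber directly. View the linear part of $\sigma x$ as a permutation, and its translation part $\lambda$ as a function on the permuted set. After a normalization, the sum of $\lambda$ over \emph{any} subset has absolute value less than $2$. This inequality shows that we may order the cycles by their mean values, and that we may order each cycle unimodally. The resulting chamber makes the permutation a partial Coxeter element. No list of cocharacters enters, and the degree of the Weil restriction is arbitrary.

In the other types our proof is not uniform, but it is short. The formulas for the fundamental weights leave only $\omega_1^\vee$ in the classical types and $(\frac12,\dotsc,\frac12)$ in the types $C_3$, ${}^2D_4$ and $D_5$, and we treat these by hand. The case ${}^2D_4$ is missing from the classification in \cite{SV25}, see Remark~\ref{rem:classification}. No result of \cite{SV25} is used below.

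Several ideas have earlier sources. The description of Ekedahl-Oort strata by cyclic words goes back to Kraft \cite{Kra75}, and Galashin and Lam \cite{GL21} study inversions of affine permutations as crossings of periodic paths. The count that ends Section~\ref{sec:proofA} is a twisted form of a result of Edelman \cite{Ede87} on unimodal cycles, compare also \cite[Section 5]{TV26}. The thresholds in Lemma~\ref{lem:within} were suggested by the taut string method of Davies and Kovac \cite{DK01}. The computation for $\omega_1^\vee$ is essentially that of \cite{GH15}, and the exceptional element in type $D_5$ was found in \cite{SV25}.

\section{Notation and preliminaries}\label{sec:notation}

Let $F$ be a non-archimedean local field with uniformizer $\varepsilon$, let $\breve F$ be its completed maximal unramified extension, and let $\sigma$ be the Frobenius. We fix a connected reductive group $G$ over $\mathcal O_F$ with a maximal torus $T$ contained in a Borel subgroup $B$. Put $K=G(\mathcal O_{\breve F})$, and let $I\subseteq K$ be the Iwahori subgroup given by the Borel subgroup opposite to $B$. We write $\Phi\supseteq\Phi^+$ for the roots and the positive roots, $2\rho$ for the sum of the latter, $W_0$ for the Weyl group and $w_0$ for its longest element. Let $V=X_\ast(T)\otimes\mathbb R$. For irreducible root systems, we use the numbering and the coordinates of \cite{Bou68}.

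The Iwahori-Weyl group is $\widetilde W=W_0\ltimes X_\ast(T)$, with set of simple affine reflections $S_\af$, length function $\ell$ and Bruhat order $\leq$. As in \cite{SSY23}, the element $\varepsilon^\lambda$ acts on $V$ as translation by $\lambda$, and the base alcove lies in the dominant chamber. For $x=w\varepsilon^\lambda$, we put $\cl x=w$ and
\begin{equation}\label{eq:functional}
\ell(x,\alpha)=\langle\lambda,\alpha\rangle+\Phi^+(\alpha)-\Phi^+(w\alpha)\qquad(\alpha\in\Phi),
\end{equation}
where $\Phi^+(\cdot)$ is the indicator function of $\Phi^+$. Then $\ell(x,-\alpha)=-\ell(x,\alpha)$ and $\ell(x)=\sum_{\alpha\in\Phi^+}\abs{\ell(x,\alpha)}$.

Let $\widetilde W^K$ be the set of those $x$ which have minimal length in $xW_0$. We have $x\in\widetilde W^K$ if and only if $\ell(x,\alpha)\geq0$ for all negative roots $\alpha$. Equivalently, $-\lambda$ is dominant and $w\alpha\in\Phi^+$ for all $\alpha\in\Phi^+$ with $\langle\lambda,\alpha\rangle=0$. The set $\Adm(\mu)^K$ consists of the $x\in\widetilde W^K$ with $x\leq\varepsilon^{u\mu}$ for some $u\in W_0$. Such an element satisfies $\lambda_\dom\leq\mu$. Since $-w_0$ permutes the weights $\omega_{\mathcal O}$, it follows that
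\begin{equation}\label{eq:depth}
\depth(G,-\lambda)=\depth(G,\lambda)\leq\depth(G,\mu).
\end{equation}

Let $B(G)$ be the partially ordered set of $\sigma$-conjugacy classes in $G(\breve F)$. For $b\in G(\breve F)$, we denote the dominant Newton point by $\nu(b)$, the $\sigma$-centralizer by $J_b$, and the defect $\rk_FG-\rk_FJ_b$ by $\defect(b)$. If $\dot x$ represents $x=w\varepsilon^\lambda$, then $\nu(\dot x)$ is the dominant conjugate of the average of $\lambda$ under the powers of $\sigma\circ w$. The twisted reflection length of $w\in W_0$ is
\[
\ell_{R,\sigma}(w)=\dim V^\sigma-\dim V^{\sigma\circ w}.
\]
We study the reduced schemes (perfect schemes in mixed characteristic)
\[
X_x(b)=\{g\in G(\breve F)/I\mid g^{-1}b\sigma(g)\in I\dot xI\}.
\]
The set $B(G)_x=\{[b]\mid X_x(b)\neq\emptyset\}$ always has a greatest element, namely $\max\{[\dot y]\mid y\leq x\}$, by \cite[Corollary 5.6]{Vie14}.

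Finally, an adjoint group is a product of Weil restrictions $G=\Res_{F'/F}G'$, where $F'/F$ is unramified of some degree $d$ and $G'$ is absolutely simple with Frobenius $\sigma'$. For such a factor, $\widetilde W=(\widetilde W')^d$ and $\sigma(x_1,\dotsc,x_d)=(\sigma'(x_d),x_1,\dotsc,x_{d-1})$. Each $\sigma$-orbit of simple roots consists of the $d$ copies of a $\sigma'$-orbit. For dominant $\mu_1,\dotsc,\mu_d$, this gives
\begin{equation}\label{eq:depthRes}
\depth(G,(\mu_1,\dotsc,\mu_d))=\depth(G',\mu_1+\dotsb+\mu_d).
\end{equation}

\section{Cocharacters of small depth}

In this section we put the bound on the depth into the two forms in which it will be used.

\subsection{Weil restrictions of the projective linear group}\label{sec:layers}

Let $G=\Res_{F'/F}\PGL_n$ with $n\geq2$ and $[F':F]=d$. Put $N=\mathbb Z/d\times\{1,\dotsc,n\}$, and call the subsets $\{a\}\times\{1,\dotsc,n\}$ the \emph{layers} of $N$. The roots are the $e_i-e_j$ for distinct $i,j$ in a common layer. The group $W_0$ consists of the permutations of $N$ preserving each layer, and $\sigma(a,k)=(a+1,k)$. The space $V$ is the quotient of $\mathbb R^N$ by the functions that are constant on each layer. For $\lambda\in\mathbb R^N$ and $A\subseteq N$, write $\lambda(A)=\sum_{i\in A}\lambda_i$.

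\begin{lemma}\label{lem:normalize}
Every cocharacter has a representative $\lambda\in\mathbb R^N$ such that $\abs{\lambda(A)}\leq\depth(G,\lambda)$ for all $A\subseteq N$.
\end{lemma}
\begin{proof}
We may assume that the cocharacter is dominant. Start with any representative satisfying $\lambda(N)=0$. The numbers $m_k=\sum_a\lambda_{(a,k)}$ are weakly decreasing with sum zero, so $m_k\geq0\geq m_{k+1}$ for some $k<n$. We can therefore choose real numbers $c_a$ with $\lambda_{(a,k)}\geq c_a\geq\lambda_{(a,k+1)}$ and $\sum_ac_a=0$. Subtract $c_a$ on the $a$-th layer. We still have $\lambda(N)=0$, and now $\lambda$ is non-negative on $A_0=\mathbb Z/d\times\{1,\dotsc,k\}$ and non-positive elsewhere. Hence
\[
\abs{\lambda(A)}\leq\lambda(A_0)=m_1+\dotsb+m_k=\langle\lambda,\omega_{\mathcal O}\rangle,
\]
where $\mathcal O$ is the orbit of the $k$-th simple root.
\end{proof}

\subsection{The remaining types}

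\begin{lemma}\label{lem:list}
Let $G$ be adjoint and absolutely simple, but not split of type $A$. Let $\mu\neq0$ be dominant with $\depth(G,\mu)<2$. Up to an isomorphism of Dynkin diagrams compatible with $\sigma$, one of the following holds.
\begin{enumerate}[(i)]
\item The type is $B_n$ or $C_n$ $(n\geq2)$, $D_n$ $(n\geq4)$, ${}^2D_n$ or ${}^2A_{n-1}$ $(n\geq3)$, and $\mu=\omega_1^\vee$.
\item The type is $C_3$, ${}^2D_4$ or $D_5$, and $\mu=(\frac12,\dotsc,\frac12)$.
\end{enumerate}
Here, in type ${}^2D_n$, the Frobenius changes the sign of the last coordinate. In all cases, $\mu$ is a fundamental coweight.
\end{lemma}
\begin{proof}
Write the weights in terms of the simple roots. All coefficients are at least $2$ for $\omega_4$ in the types $E_6,E_7,E_8$, for $\omega_2$ in the types $F_4,G_2$, and for $\omega_1+\omega_3+\omega_4$ in type $D_4$. This excludes the exceptional types, including ${}^2E_6$ and ${}^3D_4$. In the other types, write $\mu=(m_1,\dotsc,m_n)$.

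In type $C_n$, the depth is $m_1+\dotsb+m_n$, where the $m_i\geq0$ all lie in $\mathbb Z$ or all lie in $\frac12+\mathbb Z$. So $\mu=\omega_1^\vee$, or $\mu=(\frac12,\dotsc,\frac12)$ and $n\leq3$. For $n=2$, the latter is the coweight $\omega_1^\vee$ of $B_2$.

In type $B_n$ with $n\geq3$ and in the types $D_n,{}^2D_n$ with $n\geq4$, the integer $\langle\mu,\omega_2\rangle=m_1+m_2$ is at most $1$. So $\mu=\omega_1^\vee$, or the diagram is $D_n$ and $\mu=(\frac12,\dotsc,\frac12,\pm\frac12)$. The latter has depth $(n-2)/2$ in the split case. In the non-split case it has depth $\langle\mu,\omega_{n-1}+\omega_n\rangle=(n-1)/2$. This leaves $D_5$, ${}^2D_4$ and the split type $D_4$, where triality takes $\mu$ to $\omega_1^\vee$.

In type ${}^2A_{n-1}$, the integer $\langle\mu,\omega_1+\omega_{n-1}\rangle=m_1-m_n$ is at most $1$, so $\mu=\omega_k^\vee$ for some $k$. If $n\geq5$ and $2\leq k\leq n-2$, then $\langle\mu,\omega_2+\omega_{n-2}\rangle=2$. Thus $k\in\{1,n-1\}$ or $(n,k)=(4,2)$, and the last case is the coweight $\omega_1^\vee$ of ${}^2D_3$.
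\end{proof}

\begin{remark}\label{rem:classification}
\begin{enumerate}[(a)]
\item The three pairs in (ii) have depth $3/2$. In type ${}^2D_4$, for instance, the pairings of $\mu$ with $\omega_1$, $\omega_2$ and $\omega_3+\omega_4$ are $\frac12$, $1$ and $\frac32$. This pair has to be added to \cite[Theorem 2.7]{SV25}, which lists only split groups.
\item Although we do not need it, the rest of that classification can also be done by hand. For $\PGL_n$, after dualizing if necessary, represent $\mu\neq0$ by an integer vector with mean $t\in[0,\frac12]$. If it has $k$ positive entries with sum $a$, then its depth is $a-kt\geq a/2$. So the depth is less than $2$ if and only if $a=1$, or $a=2$ and $t>0$, or $a=k=3$ and $t>\frac13$. The first case is minute, and the second gives the four infinite families of \cite{SV25}. The third gives $(1,1,1,-1)$, $(1,1,1,0,-1)$, and $\omega_3^\vee$ for $n=6,7,8$.
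\end{enumerate}
\end{remark}

\section{Ekedahl-Oort strata}

\subsection{From Coxeter conditions to geometry}

We first recall the general results that we use. Write $x\to x'$ if $x'$ arises from $x$ by steps $y\mapsto sy\sigma(s)$ with $s\in S_\af$, none of which increases the length. Write $x\approx x'$ if moreover $\ell(x)=\ell(x')$. An element $y$ is \emph{straight} if $\ell(y)=\langle\nu(\dot y),2\rho\rangle$. By a \emph{standard product} we mean a product $uy$ with $y$ straight and $u\in W_J$, where $J\subseteq S_\af$ generates a finite group $W_J$, the element $y$ has minimal length in $W_Jy$, and $\Ad(y)\circ\sigma$ preserves $J$. In this situation, $\ell(uy)=\ell(u)+\ell(y)$ and $[\dot u\dot y]=[\dot y]$.

\begin{theorem}[{\cite{HN14}, \cite[Theorems 3.5, 3.7, 4.8]{He14}, \cite[Corollary 2.5.3]{GH10}}]\label{thm:reduction}
Let $x\in\widetilde W$.
\begin{enumerate}[(a)]
\item There is a standard product $uy$ with $x\to uy$ that has minimal length in the $\sigma$-conjugacy class of $x$. Every class in $B(G)$ is represented by a straight element.
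\item If $x$ has minimal length in its $\sigma$-conjugacy class, then $B(G)_x=\{[\dot x]\}$ and $\dim X_x(\dot x)=\ell(x)-\langle\nu(\dot x),2\rho\rangle$.
\item Let $x\approx x'$ and $s\in S_\af$ with $\ell(sx'\sigma(s))=\ell(x)-2$. Up to universal homeomorphisms, $X_x(b)$ decomposes into a $\mathbb G_m$-bundle over $X_{sx'}(b)$ and an $\mathbb A^1$-bundle over $X_{sx'\sigma(s)}(b)$.
\end{enumerate}
\end{theorem}

In (c), we call $sx'$ and $sx'\sigma(s)$ the children of $x$. Passing to children until all elements have minimal length produces a \emph{reduction tree} of $x$. Recall that a \emph{partial $\sigma$-Coxeter element} of $W_0$ is a product of simple reflections from pairwise distinct $\sigma$-orbits.

\begin{definition}[{\cite{SSY23,NSY25}}]
Let $x=w\varepsilon^\lambda\in\widetilde W$.
\begin{enumerate}[(a)]
\item The element $x$ is of \emph{positive Coxeter type} if there is a $v\in W_0$ such that $v\Phi^+$ contains all roots $\alpha$ with $\ell(x,\alpha)>0$, and such that $v^{-1}\sigma(wv)$ is a partial $\sigma$-Coxeter element.
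\item It is of \emph{minimal Coxeter type} if $x\approx uy$ for a standard product in which $u$ is a twisted Coxeter element of $W_J$, that is, a product of one reflection from each $\Ad(y)\circ\sigma$-orbit in $J$.
\item It is of \emph{geometric Coxeter type} if it has a reduction tree whose leaves are of minimal Coxeter type and represent pairwise distinct classes in $B(G)$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:cited}
Let $x\in\widetilde W$.
\begin{enumerate}[(a)]
\item If $x$ is of geometric Coxeter type, then assertion (c) of Theorem~\ref{thm:main} holds for $x$ \cite[Theorems 1.1, 1.2 and Section 5]{NSY25}.
\item If $x$ is of positive Coxeter type, then it is of geometric Coxeter type, and assertions (a) and (b) of Theorem~\ref{thm:main} hold for $x$ \cite[Theorems A and 5.7]{SSY23}, \cite{NSY25}.
\end{enumerate}
\end{theorem}

We say that $x$ \emph{satisfies (Cox)} if it is of geometric Coxeter type and assertions (a) and (b) of Theorem~\ref{thm:main} hold for it. By Theorem~\ref{thm:cited}(a), our task is to prove (Cox) for the elements of $\Adm(\mu)^K$. The next two lemmas are formal. For the first, compare \cite[Section 6]{NSY25}.

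\begin{lemma}\label{lem:minimal}
\begin{enumerate}[(a)]
\item An element of minimal Coxeter type has minimal length in its $\sigma$-conjugacy class and satisfies (Cox).
\item If $\ell(x)\leq\langle\nu(\dot x),2\rho\rangle+1$, then $x$ is of minimal Coxeter type.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $uy$ be any standard product, representing the class $[b]$. The straight element $y$ has length zero for the Levi subgroup centralizing its Newton vector, so that $\ell_{R,\sigma}(\cl y)=\defect(b)$, cf.\ \cite[Section 1.9]{Kot06} and \cite[Proposition 3.9]{Sch22}. Multiplication by a reflection changes $\ell_{R,\sigma}$ by at most one. Hence
\[
\ell_{R,\sigma}(\cl(uy))\leq\defect(b)+\ell(u).
\]
Equality holds if $u$ is a twisted Coxeter element. Indeed, $\cl(y)\sigma$ permutes the linearly independent coroots belonging to $J$, with $\ell(u)$ orbits. On their span, $\cl(uy)\sigma$ has no non-zero fixed vector \cite[Section 7]{Spr74}, and the two maps agree modulo this span.

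The left-hand side of the inequality is invariant under $\sigma$-conjugation. By Theorem~\ref{thm:reduction}(a), an element $x\approx uy$ of minimal Coxeter type therefore has minimal length in its class. Theorem~\ref{thm:reduction}(b) now gives $B(G)_x=\{[b]\}$ and
\[
\dim X_x(b)=\ell(x)-\langle\nu(b),2\rho\rangle=\ell(u)=\ell_{R,\sigma}(\cl x)-\defect(b).
\]
This proves (Cox).

(b) Choose $x\to uy$ as in Theorem~\ref{thm:reduction}(a). The difference $\ell(x)-\ell(uy)$ is even, non-negative and at most $1-\ell(u)$. So $x\approx uy$ and $\ell(u)\leq1$. Replace $J$ by the orbit of $u$, or by the empty set if $u=1$.
\end{proof}

\begin{lemma}\label{lem:transfer}
\begin{enumerate}[(a)]
\item If the images of $x$ in the $F$-simple factors of $G_\ad$ satisfy (Cox), then so does $x$.
\item If $G=\Res_{F'/F}G'$ and $x_1$ satisfies (Cox) for $G'$, then $(x_1,1,\dotsc,1)$ satisfies (Cox) for $G$.
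\end{enumerate}
\end{lemma}
\begin{proof}
A reduction tree determines $B(G)_x$ and the dimensions of the $X_x(b)$. The maps $B(G)\to B(G_\ad)$ in (a) and $B(G')\to B(G)$ in (b) are order isomorphisms on the classes with a given Kottwitz point, cf.\ \cite{Kot97}. The four terms of the dimension formula are preserved in both cases, and they are additive in products. So it suffices to transfer reduction trees with leaves of minimal Coxeter type.

In (a), a tree lies in one coset of the affine Weyl group, and this coset does not change on passing to $G_\ad$. For a product, we reduce in one factor after the other.

In (b), consider a step $y\mapsto sy\sigma'(s)$ with $sy<y$. Conjugating successively by the $d$ copies of $s$ gives
\[
(y,1,\dotsc,1)\approx(sy,s,1,\dotsc,1)\approx\dotsb\approx(sy,1,\dotsc,1,s)\to(sy\sigma'(s),1,\dotsc,1).
\]
If the length drops, then the other child is $(sy,1,\dotsc,1)$. A length preserving step with $sy>y$ is either trivial or the reverse of a step as above. Finally, a standard product $uy$ with $u$ twisted Coxeter gives one for $G$, if we replace $J$ by the union of its $d$ copies.
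\end{proof}

Theorem~\ref{thm:typeA} is proved in Section~\ref{sec:proofA}, and the following complement in Section~\ref{sec:proofRest}.

\begin{proposition}\label{prop:rest}
Let $(G,\mu)$ be one of the pairs in Lemma~\ref{lem:list}. Then every $x=w\varepsilon^{-\mu}\in\widetilde W^K$ satisfies (Cox).
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main} using Theorem~\ref{thm:typeA} and Proposition~\ref{prop:rest}]
By Lemma~\ref{lem:transfer}(a), it suffices to prove (Cox) for $G=\Res_{F'/F}G'$ with $G'$ adjoint and absolutely simple. For $G'=\PGL_n$, we apply Theorems~\ref{thm:typeA} and \ref{thm:cited}(b).

Otherwise, write $x=(x_1,\dotsc,x_d)$ with $x_a=w_a\varepsilon^{-\mu_a}$ and $\mu_a$ dominant. By \eqref{eq:depth}, \eqref{eq:depthRes} and Lemma~\ref{lem:list}, the sum of the $\mu_a$ is zero or a fundamental coweight from that lemma. So at most one $\mu_a$ is non-zero. Moreover, $\mu_a=0$ forces $x_a=1$, because $x\in\widetilde W^K$. After applying a power of $\sigma$, we have $x=(x_1,1,\dotsc,1)$. The case $x=1$ is trivial, and the other cases follow from Proposition~\ref{prop:rest} and Lemma~\ref{lem:transfer}(b).
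\end{proof}

\begin{remark}\label{rem:minute}
Let $G_\ad$ be $F$-simple and $\depth(G,\mu)\leq1$. By \cite[Theorem B]{GHN19}, the set $B(G)_x$ then consists of one class $[b]$, and $\dim X_x(b)=0$ if $[b]$ is not basic. Being of geometric Coxeter type, $x$ thus has a reduction tree with only one leaf. So $x$ has minimal length, and $\dim X_x(b)=\ell(x)$ if $[b]$ is basic. These are the values quoted for comparison in \cite[Theorem 3.4(c)]{SV25}.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:typeA}}\label{sec:proofA}

We use the notation of Section~\ref{sec:layers}. Let $x=w\varepsilon^\lambda\in\Adm(\mu)^K$ and $\theta=\frac12\depth(G,\lambda)$. By \eqref{eq:depth} and Lemma~\ref{lem:normalize}, we can represent $\lambda$ in $\mathbb R^N$ so that
\begin{equation}\label{eq:bound}
\abs{\lambda(A)}\leq2\theta<2\qquad\text{for all }A\subseteq N.
\end{equation}
Consider the permutation $\phi=\sigma\circ w$ of $N$, which maps each layer to the next one. For $i\in N$ and $k\geq0$, put
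\[
\Lambda_k(i)=\lambda_i+\lambda_{\phi i}+\dotsb+\lambda_{\phi^{k-1}i}.
\]
Write $i\succ j$ if $e_i-e_j$ is a root with $\ell(x,e_i-e_j)>0$. We are looking for a total order on $N$ which extends the relation $\succ$ and for which $\phi$ has few inversions. The condition $x\in\widetilde W^K$ enters only through the next lemma.

\begin{lemma}\label{lem:gap}
If $i\succ j$, then there is an $L\geq1$ such that $\Lambda_k(i)-\Lambda_k(j)\geq1$ for $1\leq k\leq L$ and $\Lambda_L(i)-\Lambda_L(j)\geq2$.
\end{lemma}
\begin{proof}
Since $x\in\widetilde W^K$, the root $\alpha=e_i-e_j$ is negative. As $\sigma$ preserves $\Phi^+$, we may replace $w$ by $\phi$ in \eqref{eq:functional}. Summing along the orbit of $\alpha$ gives
\[
\Lambda_k(i)-\Lambda_k(j)=\Phi^+(\phi^k\alpha)+\sum_{m=0}^{k-1}\ell(x,\phi^m\alpha).
\]
The summand for $m=0$ is at least $1$, and each summand with $\phi^m\alpha$ negative is at least $0$. If some $\phi^k\alpha$ is positive, let $L\geq1$ be the least such $k$. Otherwise, take any $L$ greater than the order of $\phi$, so that $\ell(x,\alpha)$ occurs at least twice in the sum.
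\end{proof}

We first compare different cycles. For a cycle $C\subseteq N$ of $\phi$, let $\avg(C)=\lambda(C)/\abs C$.

\begin{lemma}\label{lem:between}
Let $C\neq C'$ be cycles of $\phi$, and let $i\in C$ and $j\in C'$ with $i\succ j$. Then $\avg(C)>\avg(C')$.
\end{lemma}
\begin{proof}
Suppose that $\avg(C)\leq t:=\avg(C')$, and choose $L$ as in Lemma~\ref{lem:gap}. If $t\geq0$, put $a=\lfloor L/\abs C\rfloor$ and $a'=\lceil L/\abs{C'}\rceil$. There are subsets $A\subseteq C$ and $A'\subseteq C'$ with
\[
\Lambda_L(i)=a\lambda(C)+\lambda(A)\leq Lt+\lambda(A),\qquad
\Lambda_L(j)=a'\lambda(C')-\lambda(A')\geq Lt-\lambda(A').
\]
Thus $\lambda(A\cup A')\geq2$. If $t<0$, put $a=\lceil L/\abs C\rceil$ and $a'=\lfloor L/\abs{C'}\rfloor$ instead. We then find subsets with
\[
\Lambda_L(i)=a\lambda(C)-\lambda(A)\leq Lt-\lambda(A),\qquad
\Lambda_L(j)=a'\lambda(C')+\lambda(A')\geq Lt+\lambda(A'),
\]
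so that $\lambda(A\cup A')\leq-2$. Both conclusions contradict \eqref{eq:bound}.
\end{proof}

Next we order a single cycle. An \emph{arc} is a set of the form $\{i,\phi i,\dotsc,\phi^{k-1}i\}$. A total order on a cycle $C$ is \emph{unimodal} if $\{j\in C\mid j\geq i\}$ is an arc for every $i\in C$.

\begin{lemma}\label{lem:within}
Every cycle $C$ of $\phi$ has a unimodal order such that $i\succ j$ implies $i>j$ for $i,j\in C$.
\end{lemma}
\begin{proof}
For $i\in C$ and $t\in\mathbb R$, consider the walk $X_k=\Lambda_k(i)-kt$. We call $i$
\begin{itemize}
\item \emph{$t$-high} if there is a $k\geq1$ with $X_1,\dotsc,X_k>0$ and $X_k>\theta$,
\item \emph{$t$-low} if there is a $k\geq1$ with $X_1,\dotsc,X_k<0$ and $X_k<-\theta$.
\end{itemize}
These conditions are open and monotone in $t$, and $X_1=\lambda_i-t$. So there are real numbers $h_i\leq\lambda_i\leq l_i$ such that $i$ is $t$-high exactly for $t<h_i$, and $t$-low exactly for $t>l_i$.

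\smallskip
\emph{Step 1. If $i\succ j$, then $h_i>l_j$.}
Put $t=l_j$, and let $X$ and $Y$ be the walks of $i$ and $j$. With $L$ as in Lemma~\ref{lem:gap}, we have $X_L-Y_L\geq2>2\theta$. So there is a least $k\leq L$ with $X_k>\theta$ or $Y_k<-\theta$. For $1\leq m<k$, the same lemma gives
\[
X_m\geq Y_m+1\geq1-\theta>0,\qquad Y_m\leq X_m-1\leq\theta-1<0.
\]
Hence $i$ is $t$-high or $j$ is $t$-low. The second alternative is excluded by the choice of $t$.

\smallskip
\emph{Step 2. There are no four elements $i,j,i',j'$ of $C$, in this cyclic order, such that $\min(h_i,h_{i'})>\max(l_j,l_{j'})$.}
Otherwise, there is a $t$ for which $i,i'$ are $t$-high and $j,j'$ are $t$-low. This step uses only \eqref{eq:bound}, and changing the signs of $\lambda$ and $t$ exchanges high and low. So we may assume $t\geq0$.

Let $X$ be the walk of $i$, and choose $k$ minimal in the definition of $t$-high. Then $0\leq X_m\leq\theta<X_k$ for $0\leq m<k$. For such $m$, the walk of $\phi^mi$ is $r\mapsto X_{m+r}-X_m$. It is at least $-\theta$ for $r<k-m$ and positive for $r=k-m$. Thus no element of the arc $A=\{i,\dotsc,\phi^{k-1}i\}$ is $t$-low. In particular, $A$ stops before reaching $j$, and $\lambda(A)=X_k+kt>\theta$. Likewise, there is an arc $A'$ which starts at $i'$, stops before reaching $j'$, and has $\lambda(A')>\theta$. The two arcs are disjoint, so $\lambda(A\cup A')>2\theta$. This contradicts \eqref{eq:bound}.

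\smallskip
\emph{Step 3. Construction of the order.}
We remove the elements of $C$ one at a time. We start with an element $j_0$ for which $l_{j_0}$ is minimal. If a non-empty arc $A$ remains, choose $j\in A$ with $l_j$ minimal. At least one end $i$ of $A$ satisfies $h_i\leq l_j$. Indeed, otherwise both ends would differ from $j$, and together with $j$ and $j_0$ they would contradict Step 2. Remove such an end, and repeat.

Order $C$ by the time of removal, with $j_0$ least. This order is unimodal by construction. Whenever an element $i$ is removed, we have $h_i\leq l_j$ for all remaining $j$. By Step 1, none of them satisfies $i\succ j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:typeA}]
Arrange the cycles of $\phi$ one after the other by increasing average, breaking ties arbitrarily, and order each cycle as in Lemma~\ref{lem:within}. By Lemma~\ref{lem:between}, the resulting total order on $N$ extends $\succ$. Define $v\in W_0$ by
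\[
v\Phi^+=\{e_i-e_j\mid i>j\text{ in a common layer}\}.
\]
This set contains all roots $\alpha$ with $\ell(x,\alpha)>0$. It remains to show that $c=v^{-1}\sigma(wv)$ is a partial $\sigma$-Coxeter element.

Since $c\circ\sigma=v^{-1}\phi v$, the length of $c$ is the number of pairs $(i,j)$ in a common layer with $i>j$ and $\phi j>\phi i$. Such a pair lies in a single cycle $C$. We claim that the arc
\[
U=\{k\in C\mid k\geq\min(i,\phi j)\}
\]
is a proper subset of $C$ which starts at $\phi j$ and ends at $i$. By unimodality, the least element of $U$ is one of its ends as soon as $U\neq C$. If $i<\phi j$, then $j\notin U$, so $U$ starts at $\phi j$, and its least element $i$ is the other end. If $\phi j<i$, then $\phi i\notin U$, so $U$ ends at $i$, and its least element $\phi j$ is the other end. If $i=\phi j$, then $j,\phi i\notin U$ and $U=\{i\}$. This proves the claim.

It follows that $C$ and $\abs U$ determine $(i,j)$. Moreover, $i=\phi^{\abs U}j$ lies in the layer of $j$, so $d$ divides $\abs U$. Hence $C$ contributes at most $\abs C/d-1$ pairs. If $\phi$ has $z$ cycles, we obtain $\ell(c)\leq n-z$.

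Suppose that the letters of a reduced word of $c$ meet exactly $m$ of the $n-1$ orbits of simple reflections. The other orbits cut $\{1,\dotsc,n\}$ into $n-m$ intervals $E$, and $c\circ\sigma$ preserves each of the sets $\mathbb Z/d\times E$. Therefore $z\geq n-m$, and so $\ell(c)\leq m$. The letters thus lie in pairwise distinct orbits.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:rest}}\label{sec:proofRest}

Let $x=w\varepsilon^{-\mu}\in\widetilde W^K$, so that $w$ is a minimal coset representative for the stabilizer of $\mu$. If $w$ is a partial $\sigma$-Coxeter element, then $x$ is of positive Coxeter type with $v=w_0$. We therefore assume that it is not. For minuscule $\mu$, let $\tau$ be the element of length zero in $W_0\varepsilon^{-\mu}$. It corresponds to the longest of the coset representatives.

\smallskip
\noindent\textbf{Case (i): $\mu=\omega_1^\vee$.}
The coset representatives are the final segments of the following words, where the two commuting letters $s_{n-1},s_n$ in the second row may be exchanged. Those which are not partial $\sigma$-Coxeter elements give elements $x$ of the form shown in the last column.
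\begin{center}
\begin{tabular}{lll}
Type&Longest representative&$x$\\\midrule
$B_n$&$s_1\cdots s_{n-1}s_ns_{n-1}\cdots s_1$&$s_k\cdots s_1\tau$, \ $0\leq k\leq n-2$\\
$D_n$, ${}^2D_n$&$s_1\cdots s_{n-2}s_{n-1}s_ns_{n-2}\cdots s_1$&$s_k\cdots s_1\tau$, \ $0\leq k\leq n-2$\\
$C_n$&$s_1\cdots s_{n-1}s_ns_{n-1}\cdots s_1$&$s_k\cdots s_1s_0$, \ $0\leq k\leq n-2$\\
${}^2A_{n-1}$&$s_{n-1}\cdots s_1$&$s_{k+1}\cdots s_{n-1}\tau$, \ $n/2<k\leq n-1$
\end{tabular}
\end{center}
In the first two rows, $\Ad(\tau)\circ\sigma$ exchanges $s_0$ and $s_1$ and fixes $s_2,\dotsc,s_{n-2}$. In the third row, we put $\tau=1$. In the last row, $\Ad(\tau)\circ\sigma$ maps $s_i$ to $s_{n-1-i}$. So in each case $x=u\tau$, where the letters of $u$ lie in distinct $\Ad(\tau)\circ\sigma$-orbits. The union $J$ of these orbits misses $s_n$ in the first three rows and $s_k$ in the last, so $W_J$ is finite. Thus $x$ is of minimal Coxeter type, and Lemma~\ref{lem:minimal} applies.

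\smallskip
\noindent\textbf{Case (ii): $\mu=(\frac12,\dotsc,\frac12)$.}
We write $\phi=\sigma\circ w$ as a signed permutation $[\phi(1),\dotsc,\phi(n)]$, with $\bar k$ for $-k$. The condition $x\in\widetilde W^K$ says that $\phi(e_i-e_j)$ is positive for $i<j$. So $\phi$ lists a subset $P\subseteq\{1,\dotsc,n\}$ in increasing order, followed by the other numbers, barred and in decreasing order. The set $P$ is arbitrary in type $C_3$, and has odd size in the types ${}^2D_4$ and $D_5$. By \eqref{eq:functional}, the roots with $\ell(x,\alpha)>0$ are those of the form $-(e_i+e_j)$ with $\phi(e_i+e_j)$ positive. Counting them gives $\ell(x)=\sum_{k\in P}\rho_k$, where $\rho$ is $(3,2,1)$, $(3,2,1,0)$ or $(4,3,2,1,0)$, respectively.

The sets $P$ containing at least two of $1,2,3$ correspond to the final segments $w$ of the reduced words of $s_1s_2s_3$, $s_1s_2s_4$ and $s_4s_1s_2s_3s_5$, respectively. These are partial $\sigma$-Coxeter elements. The elements with $\ell(x)\leq1$ are covered by Lemma~\ref{lem:minimal}. Ten elements remain, and we find their Newton points by averaging $-\mu$ along the cycles of $\phi$.
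\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{llclc}
Type&$\phi$&$\ell(x)$&$\nu(\dot x)$&$\langle\nu(\dot x),2\rho\rangle$\\\midrule
$C_3$&$[1,\bar3,\bar2]$&$3$&$\frac12(1,0,0)$&$3$\\
&$[2,\bar3,\bar1]$&$2$&$\frac16(1,1,1)$&$2$\\
${}^2D_4$&$[1,\bar4,\bar3,\bar2]$&$3$&$\frac12(1,0,0,0)$&$3$\\
&$[2,\bar4,\bar3,\bar1]$&$2$&$\frac16(1,1,1,0)$&$2$\\
$D_5$&$[1,\bar5,\bar4,\bar3,\bar2]$&$4$&$\frac12(1,0,0,0,0)$&$4$\\
&$[2,\bar5,\bar4,\bar3,\bar1]$&$3$&$\frac16(1,1,1,0,0)$&$3$\\
&$[3,\bar5,\bar4,\bar2,\bar1]$&$2$&$\frac1{10}(1,1,1,1,-1)$&$2$\\
&$[1,4,5,\bar3,\bar2]$&$5$&$\frac12(1,0,0,0,0)$&$4$\\
&$[2,4,5,\bar3,\bar1]$&$4$&$\frac1{10}(1,1,1,1,-1)$&$2$\\
&$[3,4,5,\bar2,\bar1]$&$3$&$0$&$0$
\end{tabular}
\end{center}
Lemma~\ref{lem:minimal} settles all rows but the last two, in which $\phi=w$.

For $w=[2,4,5,\bar3,\bar1]$, the roots with $\ell(x,\alpha)>0$ are the negatives of $e_1+e_2$, $e_1+e_3$, $e_1+e_4$ and $e_2+e_3$. Let $u=[1,2,4,\bar3,\bar5]\in W_0$. These four sums lie in $u\Phi^+$, and $u^{-1}wu=[2,3,4,5,1]=s_1s_2s_3s_4$. So $x$ is of positive Coxeter type with $v=uw_0$.

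For $w=[3,4,5,\bar2,\bar1]$, we have $x=\tau s_1s_2s_0$, where $\cl\tau=[5,\bar4,\bar3,\bar2,\bar1]$. Conjugation by $\tau$ permutes the indices of the simple affine reflections as $(0\;4\;1\;5)(2\;3)$. Since $s_5$ commutes with $s_0$ and $s_2$, we get
\[
x=s_5\tau s_2s_0\approx\tau s_2s_0s_5=s_0\tau s_2s_0.
\]
Thus $x$ has the children $\tau s_2s_0$ and $\tau s_2$. The first is the element with $\phi=[3,\bar5,\bar4,\bar2,\bar1]$ in the table. The second has length one and represents the basic class $[\dot x]$. By Lemma~\ref{lem:minimal}, both are of minimal Coxeter type and satisfy (Cox). Their classes differ, so $x$ is of geometric Coxeter type and $B(G)_x$ consists of these two classes.

A class strictly between them would satisfy $0<\langle\nu,2\rho\rangle<2$, and would hence be represented by a straight element $\tau s_i$. But each $\tau s_i$ has Newton point zero, since the $\tau$-orbit of $s_i$ generates a finite group. This proves assertion (a) of Theorem~\ref{thm:main} for $x$. Finally, the pair $(\ell,\ell_{R,\sigma}\circ\cl)$ takes the value $(3,5)$ at $x$, and the values $(2,4)$ and $(1,5)$ at its children. By Theorem~\ref{thm:reduction}(c), both sides of the dimension formula therefore increase by one on passing from either child to $x$. So $x$ satisfies (Cox).\qed

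\end{document}
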